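\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Global Existence for DNLS by the Argument Principle]{Global Existence for the Derivative Nonlinear Schr\"odinger Equation by the Argument Principle}
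\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jenkins, Liu, Perry and Sulem that the derivative nonlinear Schr\"odinger equation is globally well-posed in $H^{2,2}(\R)$ for arbitrary data. We cut the solution off at a fixed height and use the argument principle to show that the peaks removed carry almost no mass. The energy then controls the $H^1$ norm for all time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}-i\eps(|u|^2u)_x=0,\qquad \eps=\pm1,
\end{equation}
with data of any size in
\[
H^{2,2}(\R)=\{f\in H^2(\R): x^2f\in L^2(\R)\}.
\]
Jenkins, Liu, Perry and Sulem \cite{JLPS} proved that this problem is globally well-posed. They used inverse scattering, together with Zhou's treatment of spectral singularities \cite{Zhou}. We give an elementary proof. It needs no Riemann--Hilbert problem, and it also avoids the profile decompositions, Fredholm determinants and B\"acklund transformations of the later proofs \cite{BP,HKV}.

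As in \cite[Section 1]{JLPS}, we pass to the unknown $q=u\exp(i\eps\int_x^\infty|u|^2)$ and use the reflection $x\mapsto-x$ to reduce to $\eps=-1$. The equation becomes
\begin{equation}\label{DNLS2}
iq_t+q_{xx}-iq^2\bar q_x+\tfrac12|q|^4q=0,\qquad q(0)=q_0.
\end{equation}
Our goal is the following statement, which contains \cite[Theorem 1.1]{JLPS}.

\begin{theorem}\label{thm:main}
For every $q_0\in H^{2,2}(\R)$, problem \eqref{DNLS2} has a solution $q\in C(\R,H^{2,2}(\R))$, and this solution is unique in $C([-T,T],H^2(\R))$ for each $T>0$. If $q_0$ and $\tilde q_0$ have $H^{2,2}$ norm at most $\rho$, then the corresponding solutions satisfy
\begin{align}
\sup_{|t|\le T}\|q(t)-\tilde q(t)\|_{H^{2,2}}&\le C(\rho,T)\,\|q_0-\tilde q_0\|_{H^{2,2}},\label{lip}\\
\sup_{t\in\R}\|q(t)\|_{H^1}&\le C(\rho).\label{H1}
\end{align}
\end{theorem}

Lipschitz continuity is meant on bounded sets, as it is in the proof given in \cite{JLPS}. Remark \ref{rem:lip} shows that the dependence on $\rho$ cannot be removed.

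The difficulty lies in \eqref{H1}. Write $M(u)=\int|u|^2$ for the mass. Hayashi and Ozawa \cite{HO} obtained an $H^1$ bound from the mass and energy when $M<2\pi$, and Wu \cite{Wu} reached $M<4\pi$ by also using the momentum. At mass $4\pi$ the algebraic soliton shows that these quantities are no longer coercive. After \cite{JLPS}, Bahouri and Perelman \cite{BP} proved global well-posedness in $H^{1/2}$ for all masses. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} then showed that the flow preserves $L^2$-equicontinuity, which gives an $H^1$ bound by \cite{KNV} and led to well-posedness in $L^2$ \cite{HKNV}. The periodic problem was settled in $H^1$ in \cite{BPcircle}. The results of \cite{BP,HKV,HKNV} need no decay of the data, and we do not recover them.

We outline the argument in two steps, first for potentials of bounded amplitude and then for the solution itself.

\subsection{The Winding Method: Bounded Amplitude}

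The spectral problem of Kaup and Newell \cite{KN} attaches to a potential $u$ a function $a_u(\lam)$ which is holomorphic for $\imag\lam>0$ and is conserved by the flow. It has no zeros on the negative real axis, and its argument changes by $-M(u)/2$ between $0$ and $-\infty$. Let $\gamma$ be a path from $0$ to $i\infty$ on which $a_u\neq0$, and write $\Delta_\gamma$ for the increment along $\gamma$. By the argument principle,
\begin{equation}\label{winding}
\Delta_\gamma\arg a_u=-\tfrac12M(u)+2\pi n,
\end{equation}
where $n\ge0$ counts the zeros between $\gamma$ and the negative axis.

Let $\gamma_\kappa$ be the part of $\gamma$ that ends at $i\kappa$. If $|v|\le A$ and $\kappa\gg A^2$, then $\arg a_v$ gains at most a small amount between $i\kappa$ and $i\infty$. Hence, up to a small error,
\begin{equation}\label{sketch1}
\Delta_{\gamma_\kappa}\arg a_v\ge-\tfrac12M(v).
\end{equation}

\subsection{The Winding Method: Arbitrary Amplitude}

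Now let $u=u(t)$ be a solution. Because the initial datum decays, $a_u$ is continuous up to the real axis, and so it has no zeros in some thin sector along the negative axis. We let $\gamma$ leave the origin inside that sector. Then $n=0$ in \eqref{winding}, and for large $\kappa$ we have, at all times,
\begin{equation}\label{sketch2}
\Delta_{\gamma_\kappa}\arg a_u\approx-\tfrac12M(u).
\end{equation}
Let $v$ be $u$ cut off at height $A$. Tall peaks are small in $L^1$, so for a well chosen $A$ the functions $a_u$ and $a_v$ nearly agree on $\gamma_\kappa$. Comparing \eqref{sketch1} with \eqref{sketch2}, we find that $v$ has almost all of the mass. This makes the energy coercive. The eigenvalues and spectral singularities of $u$ all lie on the other side of $\gamma$ and never enter the proof.

Much of this scheme comes from earlier work. The identity \eqref{winding}, for a ray, is due to Bahouri and Perelman \cite[Lemma 2.3]{BP}; see also \cite[Proposition 4.1]{HKV}. The closest argument to ours is in \cite[Section 5]{HKV}. There the pigeonhole principle provides a gap in frequency, and $\arg a_u$ is compared with the mass below the gap, under the assumption that $a_u$ has no zeros in a fixed wide sector. That assumption is then removed by an induction using B\"acklund transformations. A coercivity estimate for potentials with a wide zero-free sector appears in \cite[Section 2.3]{BPcircle}, where the existence of a thin one for Schwartz potentials is also noted. The use of non-concentration to make the energy coercive follows \cite[Proposition 4.1]{KNV}.

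Two changes shorten the proof. First, a thin sector suffices, and its opening is uniform on bounded subsets of $H^{2,2}$, so no zeros have to be removed. Second, we truncate in amplitude instead of frequency, so the comparison of $u$ with $v$ requires only absolute values in a Volterra series.

Section \ref{sec:direct} establishes the properties of $a_u$. Section \ref{sec:mass} proves that mass cannot concentrate. Section \ref{sec:map} deduces Theorem \ref{thm:main}, using the reduction of DNLS to a system without derivatives that goes back to Hayashi and Ozawa \cite{Hayashi,HO}. Two standard lemmas are proved in Appendix \ref{app}. Throughout, $\|\cdot\|_r$ is the norm of $L^r(\R)$, $\calS$ is the Schwartz class, $\C^+$ is the open upper half-plane, and $\|f\|_{H^{k,k}}=\|f\|_{H^k}+\|x^kf\|_2$.

\section{The Scattering Coefficient}\label{sec:direct}

\subsection{The Volterra series}

Identify a pair $y<z$ with the interval $I=(y,z)$, and put $dI=dy\,dz$. For an integrable function $K$ of $I$, with $L^1$ norm $\|K\|$, define
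\[
D[K]=1+\sum_{n\ge1}\frac1{n!}\int_{I_1,\dots,I_n\text{ pairwise disjoint}}K(I_1)\cdots K(I_n)\,dI_1\cdots dI_n.
\]
The second estimate below is the first step of the Mayer expansion for a gas of hard rods.

\begin{lemma}\label{lem:series}
For integrable $K$ and $K'$,
\begin{align}
|D[K]-D[K']|&\le\|K-K'\|\,e^{\max(\|K\|,\|K'\|)},\label{D1}\\
\bigl|D[K]-e^{\int K}\bigr|&\le\tfrac12e^{\|K\|}\iint_{I\cap J\ne\emptyset}|K(I)K(J)|\,dI\,dJ.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
By telescoping, the $n$th integrals for $K$ and $K'$ differ by at most $n\|K-K'\|\max(\|K\|,\|K'\|)^{n-1}$. This gives \eqref{D1}. Without the disjointness condition the series sums to $e^{\int K}$. On the omitted set one of the $\binom n2$ pairs of intervals intersects, and $\sum_n\frac1{n!}\binom n2\|K\|^{n-2}=\frac12e^{\|K\|}$. This gives \eqref{D2}.
\end{proof}

For $f,g\in L^1$ and $\imag\lam\ge0$, consider the problem
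\begin{equation}\label{ODE}
m_1'=fm_2,\qquad m_2'=2i\lam m_2+gm_1,\qquad m(-\infty)=(1,0).
\end{equation}
Solving for $m_2$ turns it into the Volterra equation
\begin{equation}\label{Volterra}
m_1(x)=1+\int_{-\infty}^x\Bigl(\int_y^xf(z)e^{2i\lam(z-y)}\,dz\Bigr)g(y)m_1(y)\,dy.
\end{equation}
Iteration shows that there is a unique solution, and that
\begin{equation}\label{m-infty}
m_1(+\infty)=D\bigl[g(y)f(z)e^{2i\lam(z-y)}\bigr].
\end{equation}

\subsection{The scattering problem in two gauges}

For $u\in L^1$, let $\psi$ be the solution of \eqref{ODE} with $(f,g)=(u,-\lam\bar u)$. This is the Kaup--Newell problem, written in the square of the usual spectral parameter. Define
\[
a_u(\lam)=\psi_1(+\infty)=D[K_{u,\lam}],\qquad K_{u,\lam}(y,z)=-\lam\,\overline{u(y)}\,u(z)\,e^{2i\lam(z-y)}.
\]
Then $a_u(0)=1$ and $a_u$ is holomorphic in $\C^+$. By \eqref{D1}, $a_u(\lam)$ is jointly continuous on $L^1\times\overline{\C^+}$.

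\begin{proposition}\label{prop:a}
Let $u\in W^{1,1}(\R)$. Then:
\begin{enumerate}
\item[(i)] $|a_u(\lam)|\ge1$ for $\lam\le0$.
\item[(ii)] $|e^{iM(u)/2}a_u(\lam)-1|\le e^{c/|\lam|}-1$ for $\lam\in\overline{\C^+}\setminus\{0\}$, where $c$ depends only on an upper bound for $\|u\|_{W^{1,1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For real $\lam$, the quantity $\lam|\psi_1|^2+|\psi_2|^2$ has derivative zero and so equals $\lam$. Thus $|\psi_1|\ge1$ when $\lam<0$.

(ii) We use the known transformation to Zakharov--Shabat form \cite{KN,PS}. Put
\begin{equation}\label{gauge}
\phi(x)=\int_{-\infty}^x|u|^2,\qquad q=e^{i\phi}u,\qquad p=P(q):=\tfrac i2\bar q_x-\tfrac14|q|^2\bar q,
\end{equation}
and
\[
m_1=e^{i\phi/2}\psi_1,\qquad m_2=e^{-i\phi/2}\bigl(\psi_2+\tfrac i2\bar u\psi_1\bigr).
\]
Differentiating, we find $m_1'=qm_2$ and $m_2'=2i\lam m_2+pm_1$. So $m$ solves \eqref{ODE} with $(f,g)=(q,p)$, and
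\begin{equation}\label{a-ZS}
e^{iM(u)/2}a_u(\lam)=m_1(+\infty).
\end{equation}
Since $2\|q\|_\infty\le\|q'\|_1$, an integration by parts bounds the inner integral in \eqref{Volterra} by $\|q'\|_1/|\lam|$. Gronwall's inequality gives (ii) with $c=\|q'\|_1\|p\|_1$, which is controlled by $\|u\|_{W^{1,1}}$.
\end{proof}

We extend $a_u$ continuously by setting $a_u(\infty)=e^{-iM(u)/2}$.

\subsection{Winding and the zero-free region}

Given $R>0$ and $\theta\in(\pi/2,\pi)$, let $\gamma$ be the path that runs straight from $0$ to $Re^{i\theta}$, then clockwise along $|\lam|=R$ to $iR$, and then up the imaginary axis to $i\infty$. The closed region between $\gamma$ and the negative axis is
\[
G=\{|\lam|\le R,\ \theta\le\arg\lam\le\pi\}\cup\{|\lam|\ge R,\ \pi/2\le\arg\lam\le\pi\}.
\]
For $\kappa\ge R$, let $\gamma_\kappa$ be the part of $\gamma$ from $0$ to $i\kappa$.

\begin{lemma}\label{lem:winding}
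If $u\in W^{1,1}$ and $a_u$ does not vanish on $\gamma$, then \eqref{winding} holds, with $n$ the number of zeros of $a_u$ in $G$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:a}, the function $(s,\lam)\mapsto a_{su}(\lam)$ is continuous and nonzero on $[0,1]\times[-\infty,0]$. The increment of $\arg a_{su}$ from $\lam=0$ to $\lam=-\infty$ is therefore continuous in $s$. It vanishes at $s=0$ and is congruent to $-s^2M(u)/2$ modulo $2\pi$. So it equals $-M(u)/2$ at $s=1$. Now apply the argument principle to $G\cup\{\infty\}$, whose positively oriented boundary is $\gamma$ followed by the negative axis from $-\infty$ to $0$.
\end{proof}

\begin{lemma}\label{lem:free}
For each $B>0$ there are $R$ and $\theta$ such that, whenever
\begin{equation}\label{B}
\|u_0\|_{W^{1,1}}+\|xu_0\|_1\le B,
\end{equation}
we have $|a_{u_0}|\ge\frac12$ on $G$ and
\begin{equation}\label{tail}
|e^{iM(u_0)/2}a_{u_0}(\lam)-1|\le\frac R{2|\lam|}\qquad\text{for }\lam\in\overline{\C^+},\ |\lam|\ge R.
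\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{prop:a}(ii) provides $R$ for which \eqref{tail} holds, and then $|a_{u_0}|\ge\frac12$ for $|\lam|\ge R$. On the half-disc $|\lam|\le R$ we have $\|K_{u_0,\lam}\|\le RB^2$ and $\|\partial_\lam K_{u_0,\lam}\|\le(1+4R)B^2$. By \eqref{D1}, $a_{u_0}$ is Lipschitz there, with a constant depending only on $B$. Since $|a_{u_0}|\ge1$ on $[-R,0]$, it suffices to take $\theta$ close enough to $\pi$.
\end{proof}

\subsection{Time evolution of the scattering coefficient}

With $p=P(q)$, equation \eqref{DNLS2} is the first equation of the system
\begin{equation}\label{system}
iq_t+q_{xx}=2q^2p,\qquad -ip_t+p_{xx}=2p^2q.
\end{equation}
We will see in Lemma \ref{lem:constraint} that this system preserves the relation $p=P(q)$. Define the energy by
\[
E(q)=-2i\int q_xP(q)=\int|q_x|^2-\tfrac12\imag\int|q|^2\bar qq_x.
\]

\begin{proposition}\label{prop:conserved}
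Let $(q,p)$ be a solution of \eqref{system}, smooth in $t$ with values in $\calS\times\calS$, such that $p=P(q)$. Let $u=q\exp(-i\int_{-\infty}^x|q|^2)$. Then $M(q)$, $E(q)$ and the function $a_u$ do not depend on $t$.
\end{proposition}

\begin{proof}
Integration by parts in \eqref{DNLS2} and \eqref{system} gives
\[
\frac d{dt}\int|q|^2=\frac12\int(|q|^4)_x=0,\qquad \frac d{dt}\int q_xp=i\int(q^2p^2-q_xp_x)_x=0.
\]
Fix $\lam\in\R$. As in \cite{AKNS}, system \eqref{system} says that $U_t-V_x+[U,V]=0$ for
\[
U=\begin{pmatrix}-i\lam&q\\p&i\lam\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\lam^2-iqp&2\lam q+iq_x\\2\lam p-ip_x&2i\lam^2+iqp\end{pmatrix}.
\]
Let $\calT(x,y)$ solve $\calT_x=U(x)\calT$, with $\calT(y,y)$ the identity matrix. Its operator norm is at most $\exp(\|q\|_1+\|p\|_1)$. The matrix $\calT_t-V(x)\calT+\calT V(y)$ solves the same equation in $x$ and vanishes at $x=y$, so it is zero. As $L\to\infty$, both $V(L)$ and $V(-L)$ tend to the same diagonal matrix. Hence $\partial_t\calT_{11}(L,-L)\to0$, locally uniformly in $t$.

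Now $e^{2i\lam L}\calT_{11}(L,-L)$ is the value $m_1(+\infty)$ for the potentials $(q,p)$ cut off to $[-L,L]$. By \eqref{D1}, \eqref{m-infty} and \eqref{a-ZS}, it tends to $e^{iM(u)/2}a_u(\lam)$. Thus $a_u$ is independent of $t$ on $\R$, and by the maximum principle on $\C^+$ as well.
\end{proof}

\section{Non-Concentration of the Mass}\label{sec:mass}

This section proves the central estimate. No quantitative assumption is made on $u$ other than that it has the same mass and scattering coefficient as $u_0$.

\begin{theorem}\label{thm:mass}
For all $B,\eta>0$ there is $A_*=A_*(B,\eta)$ with the following property. If $u_0$ satisfies \eqref{B}, and $u\in W^{1,1}$ satisfies $M(u)=M(u_0)$ and $a_u=a_{u_0}$, then
\[
\int\bigl(|u|^2-A_*^2\bigr)_+\,dx\le\eta.
\]
\end{theorem}

We fix the path $\gamma$ given by Lemma \ref{lem:free}. We will use two cases of Young's inequality: for $\beta>0$,
\begin{equation}\label{Young}
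\iint_{y<z}|f(y)g(z)|e^{-2\beta(z-y)}\,dy\,dz\le\min\Bigl(\frac{\|f\|_2}{2\beta},\frac{\|f\|_1}{2\sqrt\beta}\Bigr)\|g\|_2,
\end{equation}
and the same bound with $f$ and $g$ exchanged on the right. We write $\Arg$ for the principal argument, so that $|\Arg(1+r)|\le2|r|$ when $|r|\le\frac12$.

\subsection{Potentials of bounded amplitude}

\begin{lemma}\label{lem:bounded}
Let $v\in W^{1,1}$ satisfy $|v|\le A$ and $M(v)\le M$. Let $\kappa\ge R$ be such that $\omega:=Me^MA^2/(8\kappa)\le\frac12$. If $a_v$ does not vanish on $\gamma_\kappa$, then
\[
\Delta_{\gamma_\kappa}\arg a_v\ge-\tfrac12M(v)-2\omega.
\]
\end{lemma}

\begin{proof}
For $s\ge\kappa$, put $K=K_{v,is}$ and
\[
\tau(s)=\int K=-is\int_0^\infty e^{-2s\ell}\int_\R\overline{v(y)}\,v(y+\ell)\,dy\,d\ell.
\]
Then $|\tau(s)|\le\|K\|\le M(v)/2$ by \eqref{Young}, and $\tau(s)\to-iM(v)/2$ as $s\to\infty$.

Because $|v|\le A$, we have $\int_y^\infty|K(y,z)|\,dz\le A^2/2$ for every $y$. If two intervals intersect, the left endpoint of one lies in the closure of the other. Therefore
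\[
\iint_{I\cap J\ne\emptyset}|K(I)K(J)|\le A^2\int|I|\,|K(I)|\,dI\le A^2Ms\int_0^\infty\ell e^{-2s\ell}\,d\ell=\frac{A^2M}{4s}.
\]
By \eqref{D2},
\[
a_v(is)=e^{\tau(s)}(1+r(s)),\qquad|r(s)|\le\omega\kappa/s.
\]
So $a_v$ has no zeros between $i\kappa$ and $i\infty$, and the increment of its argument there is
\[
-\tfrac12M(v)-\imag\tau(\kappa)-\Arg(1+r(\kappa))\le2\omega.
\]
The increment along all of $\gamma$ is at least $-M(v)/2$ by Lemma \ref{lem:winding}. Subtracting gives the claim.
\end{proof}

\subsection{Truncation of the peaks}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Write $a=a_u=a_{u_0}$ and $M=M(u)=M(u_0)\le B^2$. Let $\delta\in(0,1)$ be small. Constants $C$ depend only on $B$.

\smallskip
\emph{Step 1: choice of the height.} Put $A_j=\sqrt R\,\delta^{-2j}$ and $N=\lceil B^2/\delta^2\rceil$. The sets $\{A_j<|u|\le A_{j+1}\}$, $0\le j<N$, are disjoint, so one of them carries mass at most $\delta^2$. For this $j$, define
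\[
A=A_j,\qquad\kappa=A^2/\delta^2\ge R/\delta^2,\qquad v=u\min(1,A/|u|).
\]
Then $|v|=\min(|u|,A)$. Also $v\in W^{1,1}$, since the projection of $\C$ onto a disc is Lipschitz. Write $u-v=w_1+w_2$, where $w_1$ is the part on $\{|u|\le A/\delta^2\}$ and $w_2$ is the rest. Then
\begin{equation}\label{w}
\|w_1\|_2\le\delta,\qquad\|w_2\|_1\le\frac{\delta^2}A\int|u|^2=\frac{M\delta}{\sqrt\kappa}.
\end{equation}

\emph{Step 2: comparison on $\gamma_\kappa$.} For $\lam\in\gamma_\kappa$ we have $|\lam|\le\kappa$ and $\imag\lam\ge|\lam|\sin\theta$. By \eqref{Young}, both $\|K_{u,\lam}\|$ and $\|K_{v,\lam}\|$ are at most $M/(2\sin\theta)$. Since $|v|\le|u|$,
\[
\bigl|\overline{u(y)}u(z)-\overline{v(y)}v(z)\bigr|\le|(u-v)(y)|\,|u(z)|+|u(y)|\,|(u-v)(z)|.
\]
So \eqref{Young} and \eqref{w} give
\[
\|K_{u,\lam}-K_{v,\lam}\|\le\frac{\sqrt M}{\sin\theta}\bigl(\|w_1\|_2+\sqrt\kappa\,\|w_2\|_1\bigr)\le C\delta.
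\]
By \eqref{D1} and the bound $|a|\ge\frac12$ on $G$, we have $|a_v/a-1|\le C\delta$ on $\gamma_\kappa$. For small $\delta$ it follows that $a_v\ne0$ on $\gamma_\kappa$, and that
\begin{equation}\label{compare}
\Delta_{\gamma_\kappa}\arg a_v\le\Delta_{\gamma_\kappa}\arg a+C\delta.
\end{equation}

\emph{Step 3: conclusion.} Since $a$ has no zeros in $G$, Lemma \ref{lem:winding} gives $\Delta_\gamma\arg a=-M/2$. By \eqref{tail}, the part of $\gamma$ beyond $i\kappa$ contributes at most $R/\kappa\le\delta^2$ in absolute value. Lemma \ref{lem:bounded} applies to $v$ with $\omega\le C\delta^2$. Together with \eqref{compare}, these facts yield
\[
-\tfrac12M(v)-C\delta^2\le\Delta_{\gamma_\kappa}\arg a_v\le-\tfrac12M+C\delta.
\]
Hence
\[
\int\bigl(|u|^2-A^2\bigr)_+=M-M(v)\le C\delta.
\]
Choose $\delta=\delta(B,\eta)$ so that also $C\delta\le\eta$, and take $A_*=A_N\ge A$.
\end{proof}

\section{Mapping Properties of the Solution Map}\label{sec:map}

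We first prove all the estimates for Schwartz data and then pass to the limit.

\subsection{Schwartz solutions}

Given $q_0\in\calS$, let $(q,p)$ be the maximal solution of \eqref{system} with data $(q_0,P(q_0))$. By Lemma \ref{lem:local}, it is smooth with values in $\calS\times\calS$ on an open interval $\calJ\ni0$.

\begin{lemma}\label{lem:constraint}
We have $p=P(q)$ on $\calJ$. In particular, $q$ solves \eqref{DNLS2}.
\end{lemma}

\begin{proof}
Write $\calL=-i\partial_t+\partial_x^2$ and $P=P(q)$. The first equation of \eqref{system} gives $\calL\bar q=2\bar q^2\bar p$ and $\calL q=2q_{xx}-2q^2p$. By the product rule,
\[
\calL P=i(\bar q^2\bar p)_x-q\bar q^3\bar p+\tfrac12|q|^4p-\tfrac12(\bar q^2q_x)_x-\tfrac12q\bar q_x^2.
\]
If $p$ is replaced by $P$ on the right, the expression reduces to
\[
-\tfrac12q\bar q_x^2-\tfrac i2|q|^4\bar q_x+\tfrac18|q|^6\bar q=2qP^2.
\]
Since $\calL p=2qp^2$, the difference $h=p-P$ satisfies
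\[
\calL h=-i(\bar q^2\bar h)_x+q\bar q^3\bar h-\tfrac12|q|^4h+2q(p+P)h,\qquad h(0)=0.
\]
Lemma \ref{lem:unique}, with $b=-i\bar q^2$, shows that $h=0$.
\end{proof}

\subsection{Global bounds}

\begin{proposition}\label{prop:global}
If $q_0\in\calS$ and $\|q_0\|_{H^{2,2}}\le\rho$, then $\calJ=\R$, the bound \eqref{H1} holds, and $\|p(t)\|_\infty\le C(\rho)(1+|t|^{1/2})$.
\end{proposition}

\begin{proof}
Define $u(t)$ as in Proposition \ref{prop:conserved}. By the Cauchy--Schwarz inequality and \eqref{interp}, $u(0)$ satisfies \eqref{B} with $B=B(\rho)$. Let $A=A_*(B,\frac14)$ and $f=(|q|-A)_+$. Since $|u|=|q|$, Proposition \ref{prop:conserved} and Theorem \ref{thm:mass} give
\[
\|f(t)\|_2^2\le\int(|q|^2-A^2)_+\le\tfrac14\qquad\text{for all }t\in\calJ.
\]
We have $|q|=\min(|q|,A)+f$, $\|f\|_6^6\le\|f\|_2^4\|f_x\|_2^2$ and $|f_x|\le|q_x|$. Thus
\[
\|q\|_6^6\le32\bigl(A^4M(q)+\|f\|_6^6\bigr)\le32A^4M(q)+2\|q_x\|_2^2.
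\]
The definition of $E$ gives $\|q_x\|_2^2\le E(q)+\frac12\|q\|_6^3\|q_x\|_2$, and so $\|q_x\|_2^2\le2E(q)+\frac14\|q\|_6^6$. Combining these inequalities, we obtain
\[
\|q_x(t)\|_2^2\le4E(q_0)+16A^4M(q_0).
\]
This is \eqref{H1} on $\calJ$. It follows that $\|q\|_\infty$ and $\|p\|_2=\|P(q)\|_2$ are at most $C(\rho)$, and hence so is $\|qp^2\|_1$. Duhamel's formula and the bound $\|e^{is\partial_x^2}\|_{L^1\to L^\infty}\le(4\pi|s|)^{-1/2}$ now give
\[
\|p(t)\|_\infty\le\|p(0)\|_{H^1}+C(\rho)\int_0^{|t|}s^{-1/2}\,ds.
\]
By Lemma \ref{lem:local}, $\calJ=\R$.
\end{proof}

\subsection{Lipschitz dependence}

\begin{proposition}\label{prop:lip}
Estimate \eqref{lip} holds for Schwartz data.
\end{proposition}

\begin{proof}
Put $h=q-\tilde q$ and $d=\|q_0-\tilde q_0\|_{H^{2,2}}$. We work on $[-T,T]$, with implicit constants depending on $\rho$ and $T$. By \eqref{interp} and \eqref{Moser}, the map $P:H^{2,2}\to H^{1,1}$ is Lipschitz on bounded sets. So Proposition \ref{prop:global} and Lemma \ref{lem:local} show that $q,p,\tilde q,\tilde p$ are bounded in $H^{1,1}$, and that
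\[
\|h\|_{H^{1,1}}+\|p-\tilde p\|_{H^{1,1}}\lesssim d.
\]
The identity $\bar q_x=-2ip-\frac i2|q|^2\bar q$ then gives $\|h_x\|_{H^{1,1}}\lesssim d$.

It remains to estimate $x^2h$, which satisfies
\[
(i\partial_t+\partial_x^2)(x^2h)=4xh_x+2h+2x^2(q^2p-\tilde q^2\tilde p).
\]
Integrating $(|g|^2)'$ from $x$ to the nearer infinity shows that $|x||g(x)|^2\le2\|xg\|_2\|g'\|_2$. Hence $\|x^2g_1g_2g_3\|_2\lesssim\prod_j\|g_j\|_{H^{1,1}}$. The right side of the equation is therefore $O(d)$ in $L^2$, and Duhamel's formula gives $\|x^2h\|_2\lesssim d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Approximate $q_0$ in $H^{2,2}$ by Schwartz functions. By Propositions \ref{prop:global} and \ref{prop:lip}, the corresponding solutions are global and converge in $C([-T,T],H^{2,2})$ for every $T$. All terms of \eqref{DNLS2} converge in $C([-T,T],L^2)$, so the limit is a solution. The estimates \eqref{lip} and \eqref{H1} pass to the limit.

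Let $q$ and $\tilde q$ be two solutions in $C([-T,T],H^2)$ with the same data. By the equation, $h=q-\tilde q$ lies in $C^1([-T,T],L^2)$, and
\[
ih_t+h_{xx}=iq^2\bar h_x+i(q+\tilde q)\,\overline{\tilde q_x}\,h-\tfrac12\bigl(|q|^4q-|\tilde q|^4\tilde q\bigr).
\]
Both solutions are bounded together with their first derivatives in $x$, so $h=0$ by Lemma \ref{lem:unique}.
\end{proof}

\begin{remark}\label{rem:lip}
No Lipschitz constant is valid on all of $H^{2,2}$. Let $\varrho=2\sech^{1/2}(2x)$ and $\varphi=\varrho\exp(\frac i4\int_0^x\varrho^2)$. Since $\varrho''=\varrho-\frac3{16}\varrho^5$, the standing waves $q^\mu=\mu^{1/2}e^{i\mu^2t}\varphi(\mu x)$ solve \eqref{DNLS2}. Take $\nu^2=\mu^2+\pi/T$ and let $\mu\to\infty$. Then $\|q^\mu-q^\nu\|_{H^{2,2}}$ is $o(\mu^2)$ at $t=0$. At $t=T$ the two waves are out of phase, and this norm is at least $(2\|\varphi''\|_2+o(1))\mu^2$.
\end{remark}

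\appendix

\section{Local Existence and Uniqueness}\label{app}

We use the standard interpolation and product inequalities, valid for $k\ge1$:
\begin{align}
\|x^j\partial_x^lf\|_2&\le C_k\|f\|_{H^{k,k}}\qquad(j+l\le k),\label{interp}\\
\|fg\|_{H^{k,k}}&\le C_k\bigl(\|f\|_\infty\|g\|_{H^{k,k}}+\|g\|_\infty\|f\|_{H^{k,k}}\bigr).\label{Moser}
\end{align}
They imply that $H^{k,k}$ is an algebra and that $\bigcap_kH^{k,k}=\calS$. Moreover, $e^{it\partial_x^2}$ is a strongly continuous group on $H^{k,k}$, by \eqref{interp} and the identity $xe^{it\partial_x^2}=e^{it\partial_x^2}(x-2it\partial_x)$.

\begin{lemma}\label{lem:local}
For data in $\calS\times\calS$, system \eqref{system} has a unique maximal solution, smooth with values in $\calS\times\calS$ on an open interval $\calJ\ni0$. If $\|(q,p)\|_\infty\le N$ on $\calJ\cap[-T,T]$, then $[-T,T]\subset\calJ$. If two solutions obey this bound and have data of $H^{1,1}$ norm at most $N$, then
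\[
\sup_{|t|\le T}\|(q-\tilde q,p-\tilde p)(t)\|_{H^{1,1}}\le C(N,T)\,\|(q-\tilde q,p-\tilde p)(0)\|_{H^{1,1}}.
\]
\end{lemma}

\begin{proof}
Since $H^{k,k}$ is an algebra, the contraction principle solves the Duhamel form of \eqref{system} in $H^{k,k}$ for a time depending only on the norm of the data. By \eqref{Moser}, the nonlinear terms have $H^{k,k}$ norm at most $C_k\|(q,p)\|_\infty^2\|(q,p)\|_{H^{k,k}}$. Gronwall's inequality therefore bounds every $H^{k,k}$ norm on any bounded time interval where $\|(q,p)\|_\infty$ is bounded. This proves the continuation criterion and shows that the lifespan does not depend on $k$. Smoothness in $t$ follows from the equations. For the last claim, both solutions are bounded in $H^{1,1}$ by $C(N,T)$, and we apply Gronwall's inequality to their difference in this algebra.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $h$ be continuous into $H^2$ and $C^1$ into $L^2$ on a compact time interval containing $0$, with $h(0)=0$. Suppose that
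\[
\pm ih_t+h_{xx}=b\bar h_x+F,\qquad|b|+|b_x|\le C,\qquad|F|\le C|h|.
\]
Then $h=0$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}\|h\|_2^2=\pm2\imag\int\bar h\,(b\bar h_x+F)$ and $2\int b\bar h\bar h_x=-\int b_x\bar h^2$. So $|\frac d{dt}\|h\|_2^2|\le3C\|h\|_2^2$, and Gronwall's inequality applies.
\end{proof}

\end{document}
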